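\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Moving elliptic waves of a two-component Ablowitz--Ladik system
with saturable nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The elliptic wave found by Conte and Chow for two coupled saturable
Ablowitz--Ladik equations is at rest, and it requires three constraints on
the coefficients. Doubly periodic waves which move are obtained here in closed
form. They require one constraint, together with some inequalities, and their
speeds fill an interval. This constraint is proved to be necessary for moving
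waves whose singularities are common simple poles. Under a second constraint,
the long wave limit is a moving solitary wave.
\end{abstract}

\noindent\textit{PACS} 02.30.Ik, 02.30.Jr, 42.65.Wi.

\section{Introduction}

The Ablowitz--Ladik (AL) lattice \cite{AL},
\begin{equation}
iA_t+p\,\frac{A(x+h)+A(x-h)-2A}{h^2}+q|A|^2\,\frac{A(x+h)+A(x-h)}{2}=0,
\label{AL}
\end{equation}
is an integrable discretization of the nonlinear Schr\"odinger equation (NLS),
and it has elliptic waves which travel along the lattice. Explicit moving waves
become hard to find as soon as the nonlinearity saturates. Our subject is the
saturable system introduced by Conte and Chow \cite{CC},
\begin{equation}
\left\{
\begin{aligned}
&iA_t+\lambda_1p\,\frac{A(x+h)+A(x-h)-2A}{h^2}\\
&\qquad+q\,\frac{|A|^2+\sigma_1|B|^2}{1+s_1(|A|^2+|B|^2)}\,
   \frac{A(x+h)+A(x-h)}{2}=0,\\
&iB_t+\lambda_2p\,\frac{B(x+h)+B(x-h)-2B}{h^2}\\
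&\qquad+q\,\frac{|B|^2+\sigma_2|A|^2}{1+s_2(|A|^2+|B|^2)}\,
   \frac{B(x+h)+B(x-h)}{2}=0,
\end{aligned}\right.
\label{sys}
\end{equation}
in which $x=nh$, $h>0$, all coefficients are real and $qs_1s_2\ne0$.
A solution only feels the saturation if its total intensity $|A|^2+|B|^2$ is
nonconstant.

Let us first recall what is known about (\ref{sys}). Its continuous version has
an elliptic wave \cite{CMN}, which is extended in \cite{CC} to an arbitrary
velocity $c$ under one constraint on the coefficients. On the lattice, the same
products of elliptic functions give a solution only for $c=0$. They need three
constraints, and they exclude $s_1=s_2$. Conte and Chow also tried differences
of elliptic functions at $x\pm h/2$ in order to obtain $c\neq0$, and reported
that this fails.

Work on neighbouring lattices shows the same contrast. Without saturation, Khare
and Saxena \cite{KS} have given moving elliptic waves of a coupled AL system,
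and Barashenkov and Smuts \cite{BS} have recently constructed waves of
(\ref{AL}) with a nonlinear phase. With an on-site saturable term, the elliptic
waves of \cite{KRSS,CC} (one component) and \cite{KS} (two components) are all
stationary, while the travelling pulses of \cite{MCKC} are numerical. We know
of no explicit moving elliptic or solitary wave of (\ref{sys}).

The purpose of this paper is to provide such waves. They exist on a nonempty
open part of each of the two hypersurfaces
\begin{equation}
\frac{1-\sigma_1}{s_1}+\eps\,\frac{1-\sigma_2}{s_2}=0,\qquad \eps=\pm1,
\label{constraint}
\end{equation}
with $s_1,s_2>0$, and the case $s_1=s_2$ is allowed. For fixed coefficients
they depend on one parameter, which changes their velocity. The lattice thus
recovers the count given in \cite{CC} for the continuous system, namely one
constraint and one free parameter.

The paper is arranged as follows. Section \ref{sec:comp} reduces the problem to
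two linear equations with nonlinear coefficients. Section \ref{sec:volterra}
collects the properties of the elliptic wave of the Volterra lattice, which is
the building block of the solution. In section \ref{sec:poles}, the constraint
(\ref{constraint}) is derived from the poles of a moving wave. Section
\ref{sec:waves} contains the main result, Theorem \ref{thm}, followed by the
long wave limit. A table in the Appendix compares the old and new solutions.

\section{Practical computation}
\label{sec:comp}

Denote $u=|A|^2$, $v=|B|^2$, $I=u+v$, and
\begin{equation}
\left\{
\begin{aligned}
&d_j=\frac{\lambda_jp}{h^2},\qquad r_j=\frac1{s_j},\qquad
f_1=d_1+\frac{qr_1}{2},\qquad f_2=d_2+\frac{qr_2\sigma_2}{2},\\
&\tau_1=\frac{qr_1(1-\sigma_1)}{2},\qquad
\tau_2=-\frac{qr_2(1-\sigma_2)}{2}.
\end{aligned}\right.
\end{equation}
The system (\ref{sys}) becomes
\begin{equation}
\left\{
\begin{aligned}
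&i\dot A_n-2d_1A_n+F_1(A_{n+1}+A_{n-1})=0,\\
&i\dot B_n-2d_2B_n+F_2(B_{n+1}+B_{n-1})=0,
\end{aligned}\right.
\qquad
F_j=\frac{d_jr_j+f_jI-\tau_jv}{r_j+I},
\label{sysF}
\end{equation}
and the constraint (\ref{constraint}) reads $\tau_2=\eps\tau_1$. The change of
variables
\begin{equation}
A_n=(-i)^ne^{-2id_1t}a_n,\qquad B_n=(-i\eps)^ne^{-2id_2t}b_n
\label{gauge}
\end{equation}
gives
\begin{equation}
\dot a_n=F_1(a_{n+1}-a_{n-1}),\qquad \dot b_n=\eps F_2(b_{n+1}-b_{n-1}).
\label{red}
\end{equation}
For a given coefficient, an equation of this form is the linear problem of the
Toda lattice of type B, whose elliptic solutions are studied in \cite{PZ}.
Here the two coefficients must in addition be generated by $|a_n|^2$ and
$|b_n|^2$. This is achieved in two steps.
\begin{enumerate}
\item
Take for $u$ and $v$ two quadratic polynomials in a solution $w_n$ of the
Volterra lattice $\dot w_n=w_n(w_{n+1}-w_{n-1})$, chosen so that $F_1=w_n$.
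Every affine function of $w_n$ with complex coefficients then solves the first
equation (\ref{red}).
\item
Select those travelling waves $w_n$ for which the second equation has a solution
with the prescribed modulus $\sqrt v$. Its phase follows from a quadrature, as
it does in \cite{BS} for (\ref{AL}).
\end{enumerate}

\section{Volterra lattice}
\label{sec:volterra}

For a function $W(z)$ and a step $\theta$, write $W_\pm=W(z\pm\theta)$,
$S=W+W_+$ and $\Pi=WW_+$. We need solutions of
\begin{equation}
\left\{
\begin{aligned}
&W'=W(W_+-W_-),\\
&W(W_++W+W_-)=\alpha W+\beta,\\
&(\Pi-\beta)(S-\alpha)=Y,
\end{aligned}\right.
\label{vol}
\end{equation}
in which $\alpha,\beta,Y$ are constants. The first two equations imply
\begin{equation}
W'=(\Pi-\beta)+W(S-\alpha),\qquad W_+'=-(\Pi-\beta)-W_+(S-\alpha).
\label{flow}
\end{equation}
Since $W^2-\alpha W+\beta=W(S-\alpha)-(\Pi-\beta)$, the third one then yields
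\begin{equation}
W'^2=P(W),\qquad P(w)=(w^2-\alpha w+\beta)^2+4Yw.
\label{P}
\end{equation}
The elliptic solution of the Volterra lattice is classical, see
\cite[\S4]{PPS} and \cite{HRV}, and the second equation (\ref{vol}) is the
stationary equation of one of its symmetries \cite{AS}. We include the short
proofs because the exact relations between the parameters are needed.
Below, $\wp$ and $\zeta$ are the Weierstrass functions \cite[Chap.~20]{WW}.

\begin{lemma}
\label{lem1}
If $2\theta$ is not a period, the function
\begin{equation}
\mathcal W(z)=\zeta(z+\theta)-\zeta(z)+\zeta(\theta)-\zeta(2\theta)
\label{Wc}
\end{equation}
solves (\ref{vol}) with
\begin{equation}
\alpha=4\zeta(\theta)-2\zeta(2\theta)=-\frac{\wp''(\theta)}{\wp'(\theta)},\quad
\beta=\wp(2\theta)-\wp(\theta)=\frac{\alpha^2}{4}-3\wp(\theta),\quad
Y=\wp'(\theta).
\label{abY}
\end{equation}
\end{lemma}

\begin{proof}
The two forms of $\alpha$ and of $\beta$ agree by the duplication formulae.
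The function $\mathcal W$ has the poles $0,-\theta$, with residues $-1,+1$.
It vanishes at $\theta$, so its other zero is $-2\theta$. Comparing divisors and
leading terms, one obtains
\[
\mathcal W\mathcal W_+=\wp(2\theta)-\wp(z+\theta),\qquad
\mathcal W\mathcal W_-=\wp(2\theta)-\wp(z).
\]
The difference of these relations is the first equation (\ref{vol}). Their sum
is the second one, by the addition formula
$(\mathcal W-\alpha/2)^2=\wp(z)+\wp(z+\theta)+\wp(\theta)$. Finally,
\[
S-\alpha=\zeta(z+2\theta)-\zeta(z)-2\zeta(\theta)
=\frac{\wp'(\theta)}{\wp(\theta)-\wp(z+\theta)}=\frac{Y}{\Pi-\beta}.
\qedhere
\]
\end{proof}

Conversely, given real constants $\alpha,\beta$ and $Y<0$, define
\begin{equation}
\left\{
\begin{aligned}
&X=\frac{\alpha^2-4\beta}{12},\qquad g_2=12X^2+2\alpha Y,\qquad
g_3=4X^3-g_2X-Y^2,\\
&\Gamma(y)=4y^3+(\alpha^2-4\beta)y^2-2\alpha Yy+Y^2,\qquad
\theta=\int_0^\infty\frac{\D y}{\sqrt{\Gamma(y)}}.
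\end{aligned}\right.
\label{inv}
\end{equation}

\begin{lemma}
\label{lem2}
(i) If $P$ has at least two distinct real zeros, then $\Gamma>0$ on
$[0,\infty)$.

(ii) If $P$ has four real zeros $w_1<w_2<w_3<w_4$, the invariants $g_2,g_3$
define a rectangular lattice, with half-periods $\omega>0$ and
$\omega'\in i\mathbb R$, and $0<\theta<\omega$. The function
$W(z)=\mathcal W(z+\omega')$ solves (\ref{vol}). For real $z$ it is real and
$2\omega$-periodic, and its range is $[w_2,w_3]$.
\end{lemma}

\begin{proof}
The polynomial $\Gamma$ is the resolvent cubic of $P$. For any labelling of the
zeros of $P$, its zeros are $-(w_1+w_l-\alpha)^2/4$, $l=2,3,4$. They are
nonpositive if all the $w_l$ are real. Otherwise, let $w_1\ne w_2$ be real and
$w_4=\bar w_3$. The number $w_1+w_3-\alpha$ has a nonzero imaginary part and the
real part $(w_1-w_2)/2\ne0$, so its square is not real. In both cases $\Gamma$
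has no positive zero, and $\Gamma(0)=Y^2>0$. This proves (i).

In case (ii), the zeros of $\Gamma$ are real and distinct, because for instance
$(w_1+w_2-\alpha)^2-(w_1+w_3-\alpha)^2=(w_2-w_3)(w_1-w_4)$.
Since $\Gamma(y)=4(X+y)^3-g_2(X+y)-g_3$, the lattice is rectangular, and
\[
0<\theta<\omega,\qquad\wp(\theta)=X,\qquad\wp'(\theta)=-|Y|=Y,\qquad
\wp''(\theta)=-\alpha Y.
\]
Hence (\ref{abY}) holds and Lemma \ref{lem1} applies. On the line
$\omega'+\mathbb R$ the function $\mathcal W$ is real, periodic, nonconstant and
free of poles. By (\ref{P}), its range is the only bounded interval on which
$P\ge0$ and whose ends are distinct zeros of $P$.
\end{proof}

\section{Two-component saturable discrete NLS: necessary constraint}
\label{sec:poles}

Consider a travelling wave of (\ref{sys}),
\begin{equation}
A=\mathcal A(\xi)e^{-i\omega_at},\qquad B=\mathcal B(\xi)e^{-i\omega_bt},\qquad
\xi=x-ct,
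\label{tw}
\end{equation}
with $c,\omega_a,\omega_b$ real and $\mathcal A,\mathcal B$ meromorphic in the
complex plane. Any carrier $e^{iK\xi}$ is included in the profiles.
Put $\mathcal A^*(\xi)=\overline{\mathcal A(\bar\xi)}$, and likewise for
$\mathcal B$, so that $u=\mathcal A\mathcal A^*$ and $v=\mathcal B\mathcal B^*$
are meromorphic.

\begin{proposition}
\label{prop}
Let $c\ne0$. Assume that $\mathcal A,\mathcal A^*,\mathcal B,\mathcal B^*$ have
the same poles, all simple, and that no progression $\xi_0+h\mathbb Z$ consists
only of poles. If $I$ has a pole, as is the case when it is a nonconstant
elliptic function, then (\ref{constraint}) holds for $\eps=1$ or $\eps=-1$, and
$\sigma_1,\sigma_2\ne1$.
\end{proposition}

\begin{proof}
The profile $\mathcal A$ obeys, for all complex $\xi$,
\begin{equation}
-ic\mathcal A'+(\omega_a-2d_1)\mathcal A
+F_1\,[\mathcal A(\xi+h)+\mathcal A(\xi-h)]=0.
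\label{adv}
\end{equation}
The equation for $\mathcal A^*$ has $c$ replaced by $-c$, and those for
$\mathcal B,\mathcal B^*$ are similar. At a pole of the profiles,
$\mathcal A'$ has a double pole and the bracket has at most a simple one.
Therefore $F_1$ has a pole there, and so has $F_2$. Now
\begin{equation}
F_j=f_j+\frac{(d_j-f_j)r_j-\tau_jv}{r_j+I},
\label{Fsplit}
\end{equation}
and $v$ has a double pole. Hence $I$ has at most a simple pole, that is, the
double poles of $u$ and $v$ cancel.

Let $\xi_0$ be a pole of $I$. By (\ref{Fsplit}), $\tau_1\tau_2\neq0$ and the pole
of $F_1$ at $\xi_0$ is simple. By (\ref{adv}), one of the points $\xi_0\pm h$ is
then also a pole of the profiles. The run of consecutive poles through $\xi_0$
thus has at least two elements, and by assumption it has an end $\xi_1$. Let
$\xi_2=\xi_1\pm h$ be the adjacent pole.

At $\xi_1$ the bracket in (\ref{adv}) has exactly a simple pole. So $F_1$ has a
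simple pole there, and by (\ref{Fsplit}) so have $I$ and $F_2$. The residues
$\varrho_j$ of $F_j$ at $\xi_1$ obey $\varrho_1/\varrho_2=\tau_1/\tau_2$.
Denote by $\mathcal A_l,\mathcal A_l^*$ the residues at $\xi_l$. The double poles
of the equations at $\xi_1$ give
\[
ic\mathcal A_1+\varrho_1\mathcal A_2=0,\qquad
-ic\mathcal A_1^*+\varrho_1\mathcal A_2^*=0.
\]
Hence $c^2\mathcal A_1\mathcal A_1^*=\varrho_1^2\mathcal A_2\mathcal A_2^*$, and
in the same way
$c^2\mathcal B_1\mathcal B_1^*=\varrho_2^2\mathcal B_2\mathcal B_2^*$.
Since $\mathcal A_l\mathcal A_l^*=-\mathcal B_l\mathcal B_l^*\neq0$ for $l=1,2$,
one obtains $\varrho_1^2=\varrho_2^2$, that is, $\tau_1^2=\tau_2^2$.
\end{proof}

The proof also shows that the simplest admissible pattern is a pair of poles one
lattice step apart. This is the pattern of (\ref{Wc}), and also that of the
unsuccessful trial of \cite{CC}. The solution below differs from that trial by
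a constant background in the first component and a nonlinear phase in the second.

\section{Two-component saturable discrete NLS: travelling waves}
\label{sec:waves}

Assume (\ref{constraint}), and put $\tau=\tau_1$ and $f=\eps f_2$. The fixed
coefficients determine the constants
\begin{equation}
\left\{
\begin{aligned}
&I_0=\frac{\eps d_2r_2-d_1r_1}{f_1-f},\qquad I_1=\frac{r_1+I_0}{f_1-2f},\qquad
\gamma=-\frac{r_2+I_0}{I_1},\qquad k=-\frac{\eps d_2r_2+fI_0}{I_1},\\
&N=\frac{I_1}{\tau},\qquad w_*=f-\frac\tau2,\qquad
\rho^2=k+\frac{I_0}{N}-w_*^2,\\
&J^2=k-\gamma^2,\qquad R^2=f^2-k,\qquad m=f+\gamma,
\end{aligned}\right.
\label{const}
\end{equation}
and the polynomial
\begin{equation}
V(w)=w^2-2fw+k=(w-f)^2-R^2.
\end{equation}
The coefficients are called \emph{admissible} if the denominators in
(\ref{const}) are nonzero and
\begin{equation}
s_1>0,\quad s_2>0,\quad f>0,\quad N>0,\quad \rho^2>0,\quad J^2>0,\quad V(m/2)<0.
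\label{adm}
\end{equation}
The sign of $f$ is a convention, since it is reversed by the symmetry
$(p,q,A,B)\to(-p,-q,\bar A,\bar B)$. We take $\rho,J,R$ positive.
The inequalities imply $\gamma^2<k<f^2$, hence $m>0$ and $f-R>0$.

The free parameter is a real number $\mu$. It defines the constants of the
Volterra wave,
\begin{equation}
\alpha=2f+\gamma-\mu,\qquad\beta=\gamma\mu,\qquad
2Y=(f-\mu)(\gamma\mu-k)+(\gamma-\mu)(f\mu-k).
\label{par}
\end{equation}
Expanding both sides, one checks the two identities
\begin{align}
2mY&=-(m\mu-f\gamma-k)^2-R^2J^2,\label{Yneg}\\
P(w)&=V(w)\left[(w+\mu)^2-2mw\right]-J^2(w-\mu)^2.\label{Pfac}
\end{align}
In particular $Y<0$. Let $\mathcal M$ be the set of those $\mu$ such that
$V(\mu)\ne0$ and $P(w)>0$ for some $w$ between $f-R$ and $f+R$.

\begin{theorem}
\label{thm}
For each sign $\eps$, the admissible coefficients form a nonempty open subset of
the hypersurface (\ref{constraint}). For such coefficients, the following holds.

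(i) The set $\mathcal M$ contains the interval $f-R<\mu<m/2$. For every
$\mu\in\mathcal M$, the system (\ref{sys}) has the bounded solution
\begin{equation}
\left\{
\begin{aligned}
&A_n=\sqrt N\,\bigl(W(z)-w_*+i\rho\bigr)\,(-i)^ne^{-2id_1t},\qquad z=t+n\theta,\\
&B_n=\sqrt{-NV(W(z))}\;e^{i\varphi(z)+iKn}\,(-i\eps)^ne^{-2id_2t},\\
&W(z)=\zeta(z+\omega'+\theta)-\zeta(z+\omega')+\zeta(\theta)-\zeta(2\theta),\\
&\varphi(z)=J\int_0^z\frac{(W-f)(W-\mu)}{V(W)}\,\D z,
\end{aligned}\right.
\label{sol}
\end{equation}
in which $g_2,g_3,\theta$ are given by (\ref{par}) and (\ref{inv}), and the real
constant $K$ by (\ref{K}) below.

(ii) The total intensity $I=I_0+I_1W(z)$ is a nonconstant elliptic function, and
the wave moves with the velocity
\begin{equation}
c=-\frac h\theta,\qquad
\theta=\int_0^\infty\frac{\D y}{\sqrt{(Y-\alpha y)^2+4y^2(y-\beta)}}.
\label{speed}
\end{equation}
This velocity is a nonconstant real analytic function of $\mu$, so its values
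cover an interval of positive length. The reflection $x\to-x$ gives the opposite
velocities.

(iii) The solution (\ref{sol}) satisfies the assumptions of Proposition
\ref{prop}.
\end{theorem}

\begin{proof}
The proof has five steps. The examples which show that admissible coefficients
exist are given after it.

\medskip\noindent\emph{1. The profile.}
If $f-R<\mu<m/2$, then $V(\mu)<0$ and (\ref{Pfac}) gives
$P(\mu)=2\mu(2\mu-m)V(\mu)>0$, so $\mu\in\mathcal M$. For any
$\mu\in\mathcal M$, (\ref{Pfac}) shows that $P(f\pm R)<0$, while $P$ is positive
somewhere in between and at $\pm\infty$. Hence $P$ has four real zeros,
\[
w_1<f-R<w_2<w_3<f+R<w_4.
\]
By Lemma \ref{lem2}, $W$ is a real periodic solution of (\ref{vol}) with
$V(W)<0$, and therefore $W>0$.

\medskip\noindent\emph{2. The nonlinear coefficients.}
The intensities of (\ref{sol}) are
\[
u=N\left[(W-w_*)^2+\rho^2\right],\qquad v=-NV(W).
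\]
By (\ref{const}), $I=I_0+I_1W$ and $-\tau v=I_1V(W)$. The denominators $r_j+I$
are positive, and $r_2+I=I_1(W-\gamma)$, so $W\neq\gamma$. Again by
(\ref{const}), the numerators of $F_1$ and $\eps F_2$ are
\begin{align*}
d_1r_1+f_1I+I_1V(W)&=I_1W(W+f_1-2f)=W(r_1+I),\\
\eps d_2r_2+fI+I_1V(W)&=I_1W(W-f).
\end{align*}
Therefore
\begin{equation}
F_1=W,\qquad \eps F_2=\frac{W(W-f)}{W-\gamma}.
\label{F12}
\end{equation}
The first equation (\ref{red}) is now the first equation (\ref{vol}).

\medskip\noindent\emph{3. The second component.}
Let $\chi=\sqrt{-V(W)}\,e^{i\varphi}$, so that $b_n=\sqrt N\,\chi(z)e^{iKn}$.
Introduce
\begin{equation}
Z(z)=\Pi-\gamma S+e+iJ(S-m),\qquad e=f\gamma-J^2+(f-\gamma)\mu.
\label{Z}
\end{equation}
We claim that, for a suitable real constant $K$,
\begin{equation}
\bar\chi(z)\,\chi(z+\theta)\,e^{iK}=-Z(z).
\label{key}
\end{equation}

Consider first the moduli. One has
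\[
V(W)V(W_+)=\Pi^2-2f\Pi S+kS^2+(4f^2-2k)\Pi-2fkS+k^2,
\]
and the definitions (\ref{par}), (\ref{Z}) give
\begin{gather*}
2f^2-k-e=(f-\gamma)\alpha,\qquad \gamma e+J^2m-fk=(f-\gamma)\beta,\\
k^2-e^2-J^2m^2=2(f-\gamma)(Y-\alpha\beta).
\end{gather*}
It follows that
\begin{equation}
V(W)V(W_+)-|Z|^2=2(\gamma-f)\left[(\Pi-\beta)(S-\alpha)-Y\right]=0.
\label{mod}
\end{equation}
Both sides of (\ref{key}) thus have the same nonzero modulus.

Consider next the arguments. From (\ref{flow}),
\[
S'=(W-W_+)(S-\alpha),\qquad\Pi'=-(W-W_+)(\Pi-\beta).
\]
Moreover $\Pi+e-\gamma m=(\Pi-\beta)+(f\mu-k)$ and $S-m=(S-\alpha)+(f-\mu)$.
Hence
\begin{align*}
\operatorname{Im}(\bar ZZ')&=J\left[(\Pi+e-\gamma m)S'-(S-m)\Pi'\right]\\
&=J(W-W_+)\left[2Y+(f\mu-k)(S-\alpha)+(f-\mu)(\Pi-\beta)\right]\\
&=J(W-W_+)\left[(f-\mu)(\Pi-k)+(f\mu-k)(S-2f)\right],
\end{align*}
where the last line uses the value (\ref{par}) of $Y$. On the other hand,
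\begin{gather*}
(w-f)(w-\mu)=V(w)+(f-\mu)w+f\mu-k,\\
W_+V(W)-WV(W_+)=(W-W_+)(\Pi-k),\qquad V(W)-V(W_+)=(W-W_+)(S-2f).
\end{gather*}
The last line of the previous display is therefore equal to
$V(W)V(W_+)\,[\varphi'(z+\theta)-\varphi'(z)]$. With (\ref{mod}), this means
that $(\arg Z)'=\varphi'(z+\theta)-\varphi'(z)$. So (\ref{key}) holds with
\begin{equation}
e^{iK}=-e^{-i\varphi(\theta)}\,\frac{Z(0)}{|Z(0)|}.
\label{K}
\end{equation}

By the second equation (\ref{vol}) and (\ref{par}),
$W_++2W+W_--2m=(W-\gamma)(W-\mu)/W$. Using (\ref{key}) at $z$ and at $z-\theta$,
one finds
\[
\bar\chi\,\bigl(e^{iK}\chi_+-e^{-iK}\chi_-\bigr)=-Z(z)+\bar Z(z-\theta)
=-\frac{W-\gamma}{W}\,\bigl[W'+iJ(W-\mu)\bigr].
\]
The definition of $\chi$ gives
\begin{equation}
\bar\chi\chi'=-(W-f)\,\bigl[W'+iJ(W-\mu)\bigr].
\label{logder}
\end{equation}
By (\ref{F12}), these two relations yield
$\chi'=\eps F_2\,(e^{iK}\chi_+-e^{-iK}\chi_-)$, which is the second equation
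(\ref{red}). This proves (i).

\medskip\noindent\emph{4. The velocity.}
Since $z=t+\theta x/h$, the velocity is (\ref{speed}). For every real $\mu$, one
has $Y<0$ and $P(f\pm R)\le0$, so $P$ has two distinct real zeros. By Lemma
\ref{lem2}(i), the integral $\theta(\mu)$ is positive and real analytic on the
whole real line. When $\mu\to-\infty$, the quantities $\alpha$,
$\alpha^2-4\beta$ and $-Y$ all tend to $+\infty$. Eventually
$\Gamma(y)\ge4y^3+Y^2$, whence $\theta=O(|Y|^{-1/3})\to0$. Thus $\theta(\mu)$ is
constant on no interval. This proves (ii).

\medskip\noindent\emph{5. The poles.}
By (\ref{logder}), the logarithmic derivative of $\chi$ is the elliptic function
\[
\frac{\chi'}{\chi}=\frac{(W-f)\,[W'+iJ(W-\mu)]}{V(W)}.
\]
At each of the two poles of $W$ in a period cell, it has a simple pole with
residue $-1$. At the four zeros of $V(W)$, (\ref{Pfac}) gives
$W'=\pm iJ(W-\mu)\ne0$. There is a simple pole with residue $+1$ at the two zeros
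with the upper sign, and no pole at the other two. Hence $\chi$ is meromorphic
and elliptic of the second kind, and its poles are simple and are those of $W$.
The same holds for $\chi^*$, which is obtained by changing the sign of $J$.
Finally, three consecutive points $z,z+\theta,z+2\theta$ are distinct modulo the
periods, so they are never all poles. This proves (iii).
\end{proof}

On a lattice, $\theta$ is only defined modulo the period $2\omega$. The value
(\ref{speed}) is the one for which the wavelength $2\omega h/\theta$ exceeds
$2h$. The intensity of each site oscillates in time, so (\ref{sol}) is not a
stationary wave in disguise.

The conditions (\ref{adm}) are open, so it is enough to exhibit one admissible
set of coefficients for each sign of $\eps$. These are the first two rows below.
The third row will serve for the long wave limit.
\begin{equation}
\begin{array}{r|rrrcccc|rrrcrr}
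\eps&d_1&d_2&q&s_1&s_2&\sigma_1&\sigma_2&f&\gamma&k&N&w_*&\rho^2\\ \hline
 1&-7&-19&8&1/4&1/4&1/2&3/2&5&1&17&1&1&4\\
-1&-1&3&12&1/3&1&1/9&-5/3&7&-1&3&1/16&-1&2\\
-1&-1&3&24&1/3&1&2/9&-4/3&13&-3&9&1/84&-1&8
\end{array}
\label{examples}
\end{equation}
The first row has $s_1=s_2$, a case excluded for the stationary wave of
\cite{CC}. It gives
\[
|A|^2=(W-1)^2+4,\qquad|B|^2=8-(W-5)^2,\qquad F_1=W,\qquad
F_2=\frac{W(W-5)}{W-1},
\]
and every $\mu$ between $5-2\sqrt2$ and $3$ is allowed.

\medskip
In the long wave limit the real period becomes infinite. We take it under the
additional constraint $J=0$, that is, $k=\gamma^2$.

\begin{proposition}
\label{soliton}
Assume (\ref{constraint}) and (\ref{adm}), with $J^2>0$ replaced by $J=0$ and
$\gamma<0$. Define $w_\infty$, $\kappa>0$, $\nu$ and $\eta$ by
\[
w_\infty=f-R,\qquad 2\cosh\kappa+1=-\frac{\gamma}{w_\infty},\qquad
\nu=w_\infty\sinh2\kappa,\qquad\eta=\kappa n+\nu t.
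\]
Then (\ref{sys}) has the solitary wave
\begin{equation}
\left\{
\begin{aligned}
&A_n=\sqrt N\,\bigl\{w_\infty-w_*+i\rho+\nu\,[\tanh(\eta+\kappa)-\tanh\eta]\bigr\}
   \,(-i)^ne^{-2id_1t},\\
&B_n=\sqrt N\,\nu\,[\sech(\eta+\kappa)+\sech\eta]\,(i\eps)^ne^{-2id_2t},
\end{aligned}\right.
\label{solitary}
\end{equation}
whose velocity is $c=-h\nu/\kappa\ne0$ and whose total intensity is nonconstant.
\end{proposition}

\begin{proof}
For $J=0$ one has $V(m/2)=-(f-\gamma)(3f+5\gamma)/4$. The assumptions thus give
$-3f/5<\gamma<0$, hence $R>4f/5$ and
$-\gamma/w_\infty=\sqrt{(f+R)/(f-R)}>3$. So $\kappa$ exists. Put
$C=\cosh\kappa$. The zeros of $V$ are $w_\infty$ and $w_\infty(2C+1)^2$, and
$m=2C^2w_\infty$. The choice $\mu=w_\infty(2C-1)$ in (\ref{par}) gives
\[
\alpha=w_\infty(4C^2+2),\qquad\beta=w_\infty^2(1-4C^2),\qquad
Y=-16C^4w_\infty^3.
\]
These are the values (\ref{abY}) for the degenerate function
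$\zeta(z)=\nu\coth\nu z-\nu^2z/3$ and the step $\theta=\kappa/\nu$. Lemma
\ref{lem1} remains true in this limit. With $\omega'=i\pi/(2\nu)$, it provides
the solution
\[
W=w_\infty+\nu T,\qquad T=\tanh(\eta+\kappa)-\tanh\eta,
\]
of (\ref{vol}), and one has
\[
-V(W)=\nu^2T\left(\frac{2(C+1)}{\sinh\kappa}-T\right)
=\nu^2\,[\sech(\eta+\kappa)+\sech\eta]^2>0.
\]
Steps 2 and 3 of the previous proof only use (\ref{vol}), (\ref{par}) and
$V(W)<0$, so they apply here, with $\varphi=0$. The function $Z$ is real, and it
increases with $W$ and with $W_+$ because $\gamma<0$. By (\ref{mod}) it tends to
zero when $W,W_+\to w_\infty$. Hence $Z>0$ and $K=\pi$, which gives
(\ref{solitary}).
\end{proof}

The third row of (\ref{examples}) satisfies the assumptions of Proposition
\ref{soliton}.

\section{Discussion and conclusion}

The saturable system (\ref{sys}) possesses exact doubly periodic waves which
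move and have a nonconstant total intensity. Compared with the solution of
\cite{CC}, the condition $c=0$ is removed, the three constraints on the
coefficients are reduced to one, and a free parameter appears. By Proposition
\ref{prop}, the remaining constraint cannot be removed within the class of waves
with common simple poles. The mechanism is that the system, restricted to a
parabola in the plane of the two intensities, has a first equation which is the
Volterra lattice.

The result has some limits. The coefficients must obey the inequalities
(\ref{adm}), which are only claimed to be sufficient, and the speeds are shown to
cover an interval, not the whole real line. The new waves form a family separate
from that of \cite{CC}: their poles are simple instead of double, and the carrier
of $A$ has the wavenumber $\pi/(2h)$. Waves with multiple poles, or with
different poles in the four profiles, are not covered by Proposition \ref{prop}.

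The stability of (\ref{sol}) and (\ref{solitary}) has not been studied here and
remains an open question.

\section*{Appendix. Summary of solutions}

The table lists the explicit waves with a nonconstant total intensity of
(\ref{sys}) and of its continuous version. The column ``constraints'' counts
equalities among the fixed coefficients. A star marks the results of this paper.

\begin{center}
\begin{tabular}{|l|l|l|c|c|}
\hline
system & solution & velocity & constraints & ref\\ \hline\hline
continuous & elliptic & arbitrary & 1 & \cite{CMN,CC}\\ \hline\hline
discrete (\ref{sys}) & elliptic & $c=0$ & 3 & \cite{CC}\\ \hline
discrete (\ref{sys}) & elliptic (\ref{sol}) & $c\ne0$, in an interval & 1 & *\\ \hline
discrete (\ref{sys}) & solitary (\ref{solitary}) & $c\ne0$, fixed & 2 & *\\ \hline
\end{tabular}
\end{center}

\end{document}
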